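\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\m}{\mathtt{m}}
\newcommand{\hV}{\widehat V}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}
\newcommand{\inter}{(j,t)\rightsquigarrow\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Renewal theorems in all intermediate generations]{Renewal theorems for iterated perturbed random walks: all intermediate generations, in mean and almost surely}
\author{Claude}
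\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a general branching process in which an individual gives birth at the ages $\eta_1,\ \xi_1+\eta_2,\ \xi_1+\xi_2+\eta_3,\ldots$, where the $(\xi_k,\eta_k)$ are independent copies of a vector $(\xi,\eta)$ with positive components. Let $N_j(t)$ count the individuals of generation $j$ born by time $t$. We prove the elementary renewal theorem, Blackwell's theorem and the key renewal theorem for $\me N_j(t)$ in the whole intermediate range $j\to\infty$, $j=o(t)$. It suffices that $\me\xi<\infty$, or that the tail of $\xi$ varies regularly with an index in $[-1,0)$. Neither smoothness nor moments of $\eta$ are required, and the last two theorems hold under a nonlattice condition which is also necessary. When $\me\xi<\infty$ we show that all three theorems hold almost surely for $N_j(t)$ itself, uniformly over the intermediate generations. The Gaussian and stable limit theorems for $N_j(t)$ are extended to the same range.
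\end{abstract}

\keywords{Convolution power, general branching process, key renewal theorem, perturbed random walk, saddle point, strong law of large numbers}
\subjclass[2020]{Primary: 60K05, 60J80; secondary: 60F05, 60F15}

\maketitle
\tableofcontents

\section{Introduction}

The three basic results of renewal theory ask very little of the step distribution. A finite mean is enough for the elementary renewal theorem, and a nonlattice assumption on top of it is enough for Blackwell's theorem and the key renewal theorem. Bohun, Iksanov, Marynych and Rashytov \cite{BIMR} began the search for versions of these results in which the random walk is replaced by the birth times in a distant generation of a branching process. We show that the classical assumptions suffice in every generation of sublinear order, and that in such generations the theorems even hold pathwise.

Here is the model. Let $(\xi_i,\eta_i)$, $i\in\mn$, be independent copies of a vector $(\xi,\eta)$ whose components are almost surely (a.s.) positive and may depend on each other in any way. With $S_0:=0$ and $S_i:=\xi_1+\cdots+\xi_i$, the points $T_i:=S_{i-1}+\eta_i$, $i\in\mn$, form a {\it perturbed random walk}. A population starts from a single ancestor born at time $0$, and each of its members gives birth at the ages prescribed by its own independent copy of $(T_i)$. We write $(T^{(j)}_r)_{r\in\mn}$ for the birth times in generation $j$ and set
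$$
N_j(t):=\sum_{r\geq1}\ind_{\{T_r^{(j)}\leq t\}},\qquad V_j(t):=\me N_j(t),\qquad N:=N_1,\qquad V:=V_1 .
$$
Functions given on $[0,\infty)$ are extended by zero to the negative half-line, and $(f\ast H)(t):=\int_{[0,\,t]}f(t-y)\,\dd H(y)$. Let $\nu(t):=\#\{i\geq0:S_i\leq t\}$, $U(t):=\me\nu(t)$, $G(t):=\mmp\{\eta\leq t\}$ and $\m:=\me\xi$. Then $V=U\ast G$ and $V_j=V_{j-1}\ast V$, where $V_0:=\ind_{[0,\infty)}$.

In the terminology of \cite{BIMR}, generation $j$ is {\it early} if $j$ is fixed, {\it late} if $j$ is of order $t$, and {\it intermediate} if $j\to\infty$ and $j=o(t)$. Early generations are treated in \cite{IRS}, and late ones are covered by the work of Biggins \cite{Biggins79,Biggins92}. The earlier work on intermediate generations that is closest to ours falls into three groups.

\begin{enumerate}
\item[1)] Theorem 2.2 of \cite{BIMR} gives $V_j(t)\sim t^j/(\m^jj!)$ for $j=o(t^{(r-1)/2})$, under conditions close to $\me\xi^r+\me\eta^{r-1}<\infty$ with $r\in(1,2]$. Theorem 2.5 there reaches $j=o(t^{2/3})$, with an exponential correction, when $\xi$ is spread-out and $\me\xi^3+\me\eta^2<\infty$. Theorem 2.7 there is a key renewal theorem under either set of assumptions, for nonlattice $\xi$.

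\item[2)] Buraczewski, Iksanov and Marynych \cite{BIM} obtained a saddle-point formula for convolution powers of general infinite measures, by way of a local limit theorem. In the range $j=o(t)$ they need a uniform condition of Cram\'er's type, which they verify for renewal functions of spread-out laws with extra moments. The condition fails whenever $\xi$ and $\eta$ are discrete, because the transform involved is then almost periodic. These authors also point out that they know of no a.s.\ result for $N_j(t)$ with diverging $j=o(t)$.

\item[3)] Gaussian fluctuations of $N_j(t)$ were found in \cite{IMS} for $j=o(t^{1/2})$ when $\me\xi^2+\me\eta<\infty$, improving on \cite{BDI}. Infinite variance is treated in \cite{IMR}, for $j=o(t^a)$ with some $a<1/2$ and under a tail condition on $\eta$. The full range $j=o(t)$ was reached in \cite{IK} when $(T_i)$ is a Poisson process. Some intermediate levels of a related occupancy scheme with $\m=\infty$ are studied in \cite{BI}.
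\end{enumerate}

All our theorems cover the entire intermediate range and require no moments of $\eta$. Theorems \ref{thm:elem} and \ref{thm:key} are the elementary and the key renewal theorem. They need no Cram\'er-type condition and allow $\m=\infty$. Theorem \ref{thm:as} gives their a.s.\ versions when $\m<\infty$, and so fills the gap noted in \cite{BIM}. Theorem \ref{thm:clt} describes the fluctuations.

Several of our tools are borrowed. The exponential change of measure was applied to this problem in \cite{BIM}; for uniform saddle-point approximations of probability laws see \cite{Hoglund,Jensen}. Proving local limit theorems by means of functions with compactly supported Fourier transforms goes back to \cite{Stone} and \cite[Chapter 10]{Breiman}. Conditioning a branching random walk on a slowly growing generation is a device of \cite{AK}, and the use of Cauchy's formula to control additive martingales uniformly is due to \cite{Biggins92}. The difficulty here is that the tilting parameter tends to $0$, where the Laplace transform of $V$ blows up, and that it does so at an arbitrary rate.

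The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Three auxiliary lemmas which do not involve branching are placed in the appendix.

\section{Results}\label{sec:results}

We write $\inter$ for $\min(j,t/j)\to\infty$, where $j\in\mn$ and $t>0$. Thus a limit as $\inter$ is a limit which is uniform on
$$
\mathcal I_A:=\{(j,t):\ j\geq A,\ t\geq Aj\}
$$
as $A\to\infty$. In particular, it holds along every $j=j(t)\to\infty$ with $j(t)=o(t)$. The sign $\sim$ means that the ratio of the two sides tends to $1$. For ${\rm Re}\,w>0$ put
$$
\hF(w):=\me e^{-w\xi},\qquad \hG(w):=\me e^{-w\eta},\qquad \hV(w):=\int_{[0,\,\infty)}e^{-wy}\,\dd V(y)=\frac{\hG(w)}{1-\hF(w)}.
$$

\subsection{The elementary renewal theorem for all intermediate generations}

Our assumption on $\xi$ is that, for some $\alpha\in(0,1]$,
\begin{equation}\label{R}
x\mapsto\me(\xi\wedge x)\ \text{ is regularly varying at $\infty$ of index }1-\alpha. \tag{R}
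\end{equation}
It holds with $\alpha=1$ whenever $\m<\infty$. It also holds if $\mmp\{\xi>x\}$ is regularly varying of index $-\alpha$.

\begin{thm}\label{thm:elem}
Assume \eqref{R}. Then
\begin{equation}\label{eq:elem}
V_j(t)~\sim~\frac1{\sqrt{2\pi\alpha j}}\,\min_{s>0}\,e^{st}\hV(s)^j,\qquad\inter.
\end{equation}
For large $t/j$ the minimum is attained at a single point $\kappa=\kappa(j/t)$, and $\kappa\sim\alpha j/t$.
\end{thm}

The right-hand side is the saddle-point expression of \cite{BIM}. What is new is that it is valid under \eqref{R} alone, lattice laws included.

If $\m<\infty$, the formula can be made more explicit. Let $S_0^\ast$ have density $\m^{-1}\mmp\{\xi>x\}$ on $(0,\infty)$ and put, for $s\geq0$ and small $x>0$,
$$
L(s):=\log\me e^{-s\eta}-\log\me e^{-sS_0^\ast},\qquad \Psi(x):=\min_{v>0}\big(v-1-\log v+L(xv)\big).
$$

\begin{cor}\label{cor:explicit}
Assume that $\m<\infty$ and let $\inter$. Then
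\begin{equation}\label{eq:Psi}
V_j(t)~\sim~\frac{t^j}{\m^jj!}\exp\big(j\Psi(j/t)\big).
\end{equation}
In particular, the following holds.
\begin{itemize}
\item[(a)] Let $\mmp\{\xi>x\}=O(x^{-r})$ with $r\in(1,2)$, or let $r=2$ and $\me\xi^2<\infty$. If also $\me(\eta\wedge x)=O(x^{2-r})$, then $V_j(t)\sim t^j/(\m^jj!)$ whenever $j=o(t^{(r-1)/r})$.
\item[(b)] Let $\mmp\{\xi>x\}\sim bx^{-r}$ with $r\in(1,2)$ and $b>0$, and let $\me\eta<\infty$. If $j\sim ct^{(r-1)/r}$ with $c>0$, then
$$
\frac{\m^jj!}{t^j}V_j(t)~\to~\exp\Big(\frac{b\,\Gamma(2-r)\,c^r}{\m(r-1)}\Big).
$$
\item[(c)] Let $\me\xi^{p+1}+\me\eta^p<\infty$ for some $p\in\mn$, and let $L_p$ be the Taylor polynomial of $L$ at $0$ of order $p$. If $j=O(t^{p/(p+1)})$, then
$$
V_j(t)~\sim~\frac{t^j}{\m^jj!}\exp\Big(\sum_{k=1}^pb_k\frac{j^{k+1}}{t^k}\Big),\qquad b_k:=-\frac{[z^k]\big(1-zL_p'(z)\big)^{k+1}}{k(k+1)},
$$
where $[z^k]$ extracts the coefficient of $z^k$. The first two coefficients are $b_1=\me\xi^2/(2\m)-\me\eta$ and $b_2=({\rm Var}\,\eta-{\rm Var}\,S_0^\ast-b_1^2)/2$.
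\end{itemize}
\end{cor}

\begin{rem}
Part (a) raises the exponent $(r-1)/2$ in Theorem 2.2 of \cite{BIMR} to $(r-1)/r$, and part (b) shows that the new exponent is best possible. Part (c) with $p=2$ removes the spread-out assumption from Theorem 2.5 of \cite{BIMR} and covers the boundary $j\asymp t^{2/3}$. For renewal functions of spread-out laws and $j=o(t^{p/(p+1)})$, an expansion as in (c) appears in \cite{BIM}. As a check, take $\xi=\eta=1$. Then $b_1=-1/2$ and $b_2=-1/6$, in agreement with $V_j(t)=\binom{\lfloor t\rfloor}{j}$.
\end{rem}

\subsection{The key renewal theorem and Blackwell's theorem for all intermediate generations}

The appropriate nonlattice condition involves both components:
\begin{equation}\label{NL}
\text{there are no $d>0$ and $a\in\mr$ such that }\ \mmp\{\xi\in d\mz,\ \eta\in a+d\mz\}=1. \tag{NL}
\end{equation}
It is satisfied, for every $\eta$, if the law of $\xi$ is nonlattice. We abbreviate `Borel and directly Riemann integrable' to dRi.

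\begin{thm}\label{thm:key}
Assume \eqref{R}. Then \eqref{NL} is necessary and sufficient for the relation
\begin{equation}\label{eq:key}
\frac{t}{\alpha jV_j(t)}\int_{[0,\,t]}f(t-y)\,\dd V_j(y)~\to~\int_0^\infty f(y)\,\dd y,\qquad\inter,
\end{equation}
to hold for every dRi function $f:[0,\infty)\to[0,\infty)$. Under \eqref{NL}, for every $h>0$,
\begin{equation}\label{eq:black}
V_j(t+h)-V_j(t)~\sim~h\,\frac{\alpha jV_j(t)}t,\qquad\inter .
\end{equation}
If $\m<\infty$, then $\alpha jV_j(t)/t$ may be replaced by $V_{j-1}(t)/\m$ in both formulae.
\end{thm}

\begin{rem}
For $\alpha\leq1/2$ the analogue of \eqref{eq:black} for $U$, known as the strong renewal theorem, can fail for nonlattice laws satisfying \eqref{R}. Caravenna and Doney \cite{CD} identified the extra condition which it requires. By Theorem \ref{thm:key}, no such condition is needed in the intermediate generations.
\end{rem}

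\subsection{Almost sure versions}

The next theorem is about the population itself rather than its mean. The exceptional null set depends neither on $f$ nor on the way in which $j$ grows with $t$.

\begin{thm}\label{thm:as}
Assume that $\m<\infty$.
\begin{itemize}
\item[(a)] With probability one,
$$
\lim_{A\to\infty}\ \sup_{(j,t)\in\mathcal I_A}\Big|\frac{N_j(t)}{V_j(t)}-1\Big|=0 .
$$
Hence Corollary \ref{cor:explicit} holds a.s.\ with $N_j(t)$ in place of $V_j(t)$.
\item[(b)] Assume also \eqref{NL}. With probability one, for all dRi functions $f:[0,\infty)\to[0,\infty)$ simultaneously,
\begin{equation}\label{eq:askey}
\frac1{V_{j-1}(t)}\int_{[0,\,t]}f(t-y)\,\dd N_j(y)~\to~\frac1\m\int_0^\infty f(y)\,\dd y,\qquad\inter .
\end{equation}
In particular, a.s., $N_j(t+h)-N_j(t)\sim hV_{j-1}(t)/\m$ as $\inter$, for every $h>0$.
\end{itemize}
\end{thm}

For fixed $j$, the strong law corresponding to (a) is proved in \cite{IRS}. Part (b) has no classical counterpart, since the increments of a renewal process do not in general converge a.s.

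\subsection{Fluctuations}

Suppose that the law of $\xi$ is nondegenerate and lies in the domain of attraction of a stable law of index $\beta\in(1,2]$. Then there are a function $c$, regularly varying of index $1/\beta$, and a nondegenerate centered $\beta$-stable L\'evy process $\mathcal S$ such that
\begin{equation}\label{eq:doa}
(\m n-S_n)/c(n)\ \text{ converges in distribution to }\ \mathcal S(1),\qquad n\to\infty.
\end{equation}
If ${\rm Var}\,\xi<\infty$, one can take $c(x)=(x\,{\rm Var}\,\xi)^{1/2}$ and a standard Brownian motion for $\mathcal S$.

\begin{thm}\label{thm:clt}
Assume \eqref{eq:doa}, and let $j=j(t)\to\infty$ with $j(t)=o(t)$. Then, as $t\to\infty$, in the sense of finite-dimensional distributions,
$$
\bigg(\frac{N_{\lfloor ju\rfloor}(t)-V_{\lfloor ju\rfloor}(t)}{\m^{-1-1/\beta}\,c(t/j)\,V_{\lfloor ju\rfloor-1}(t)}\bigg)_{u>0}~\longrightarrow~\Big(u\int_0^\infty e^{-uy}\mathcal S(y)\,\dd y\Big)_{u>0}.
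$$
\end{thm}

The limit is the process $\int_{[0,\infty)}e^{-uy}\,\dd\mathcal S(y)$ found in \cite{IMS,IMR}. Under the assumptions of those papers $V_{n-1}(t)\sim t^{n-1}/(\m^{n-1}(n-1)!)$ for $n=\lfloor ju\rfloor$, so their limit theorems for $N_j$ are special cases of Theorem \ref{thm:clt}.

\section{Proofs}\label{sec:proofs}

The letter $C$ stands for finite positive constants which may change from one occurrence to the next, and $\|\cdot\|_p$ is the norm in $L^p(\mmp)$. Potter's bounds and the other standard facts on regular variation that we use are in \cite{BGT}.

\subsection{Preparatory results}\label{sec:prep}

For $s>0$ let $Y_s$ be a random variable such that $Y_s/s$ has the law $e^{-sy}\dd V(y)/\hV(s)$, and let $Y_{n,s}$ be the sum of $n$ independent copies of $Y_s$. Put
$$
\mu_s:=\me Y_s=-\frac{s\hV'(s)}{\hV(s)},\qquad\chi_s(u):=\me e^{\ii uY_s}=\frac{\hV(s-\ii su)}{\hV(s)} .
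$$
The law of $Y_{n,s}/s$ is $e^{-sy}\dd V_n(y)/\hV(s)^n$. Hence, for a Borel function $f\geq0$ on $[0,\infty)$ and $x\in\mr$,
\begin{equation}\label{eq:tilt}
(f\ast V_n)(x)=e^{sx}\hV(s)^n\,\me f_s\Big(\frac{sx-Y_{n,s}}s\Big),\qquad\text{where }f_s(z):=e^{-sz}f(z).
\end{equation}

\begin{lemma}\label{lem:chi}
Assume \eqref{R}.
\begin{itemize}
\item[(a)] As $s\to0+$, $\chi_s(u)\to(1-\ii u)^{-\alpha}$ locally uniformly in $u$, $\mu_s\to\alpha$, ${\rm Var}\,Y_s\to\alpha$ and $\me Y_s^3=O(1)$.
\item[(b)] Assume also \eqref{NL} and put $n_0:=\lceil4/\alpha\rceil$. For all $\varepsilon,K>0$ there are $q<1$ and $C$ such that, for all small $s$,
$$
\sup_{\varepsilon\leq|u|\leq K/s}|\chi_s(u)|\leq q,\qquad\int_{|u|\leq K/s}|\chi_s(u)|^{n_0}\,\dd u\leq C .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:abel}, $1-\hF$ is regularly varying at $0+$ of index $\alpha$. Since $\hG(0+)=1$, for every real $z>-1$,
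$$
\me e^{-zY_s}=\hV(s(1+z))/\hV(s)\to(1+z)^{-\alpha}.
$$
So $Y_s$ converges to the gamma law with shape $\alpha$, in distribution and with all moments.

(b) Put $\rho_s(z):=(1-\hF(s))/|1-\hF(s-\ii z)|$. Then
$$
|\chi_s(z/s)|=\rho_s(z)\cdot\frac{|\hG(s-\ii z)|}{\hG(s)},
$$
and both factors are at most $1$. By Lemma \ref{lem:abel} and Potter's bounds there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:potter}
\rho_s(z)\leq C(1+|z|/s)^{-\alpha/2},\qquad 0<s\leq\delta,\ |z|\leq\delta .
\end{equation}
The set $\Lambda:=\{z\in\mr:\me e^{\ii z\xi}=1\}$ is a discrete subgroup of $\mr$, and $\rho_s$ is invariant under shifts by its elements. Condition \eqref{NL} says that $|\me e^{\ii z\eta}|<1$ for $z\in\Lambda\setminus\{0\}$. We split the range $\varepsilon s\leq|z|\leq K$ into three parts.

First let $z$ be within distance $\delta$ of the finite set $(\Lambda\setminus\{0\})\cap[-K-1,K+1]$. The function $\hG$ is continuous on the closed half-plane. So, after decreasing $\delta$, the ratio $|\hG(s-\ii z)|/\hG(s)$ is bounded away from $1$ for these $z$ and $s\leq\delta$.

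Next let ${\rm dist}(z,\Lambda)\geq\delta$. By compactness, $|1-\hF(s-\ii z)|$ is bounded away from $0$ for these $z$ and $s\in[0,1]$. Hence $\rho_s(z)\leq C(1-\hF(s))\leq Cs^{\alpha/2}$.

Finally let $\varepsilon s\leq|z|\leq\delta$. If $B$ is large, then \eqref{eq:potter} gives $|\chi_s(z/s)|\leq1/2$ for $|z|\geq Bs$, while part (a) covers $\varepsilon\leq|z|/s\leq B$. This proves the first inequality.

By \eqref{eq:potter}, the shift invariance and the bound obtained in the second case, the integral is at most
$$
\frac1s\int_{-K}^K\rho_s(z)^{n_0}\,\dd z\leq C\int_\mr(1+|u|)^{-2}\,\dd u+Cs .\qedhere
$$
\end{proof}

The function $s\mapsto st+j\log\hV(s)$ has a positive second derivative. Its first derivative is $t-j\mu_s/s$, and $\mu_s/s\to\infty$ as $s\to0+$. So, for large $t/j$, it has a unique minimizer $\kappa$. This minimizer is a smooth function of $j/t$ and tends to $0$ with $j/t$. By Lemma \ref{lem:chi}(a),
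\begin{equation}\label{eq:kappa}
\kappa t=j\mu_\kappa\qquad\text{and}\qquad\kappa\sim\alpha j/t\quad\text{as }j/t\to0.
\end{equation}

\subsection{Uniform estimates for convolution powers and proofs of Theorems \ref{thm:elem} and \ref{thm:key}}

Put $\Phi_{n,s}(y):=\exp\big(-(y-n\mu_s)^2/(2\alpha n)\big)$. The next proposition underlies all our theorems. No relation between $n$ and $s$ is imposed in it.

\begin{assertion}\label{prop:llt}
Assume \eqref{R}. As $n\to\infty$ and $s\to0+$, uniformly in $x\in\mr$,
\begin{equation}\label{eq:llt1}
V_n(x)=\frac{e^{sx}\hV(s)^n}{\sqrt{2\pi\alpha n}}\big(\Phi_{n,s}(sx)+o(1)\big).
\end{equation}
If also \eqref{NL} holds and $f\geq0$ is dRi on $[0,\infty)$, then, in the same sense,
\begin{equation}\label{eq:llt2}
(f\ast V_n)(x)=\frac{se^{sx}\hV(s)^n}{\sqrt{2\pi\alpha n}}\Big(\Phi_{n,s}(sx)\int_0^\infty f(y)\,\dd y+o(1)\Big).
\end{equation}
\end{assertion}

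\begin{proof}
Let either $\lambda=1$, or $\lambda=1/s$; in the second case assume \eqref{NL}. We first show that, for every dRi function $g:\mr\to\mr$,
\begin{equation}\label{eq:llt0}
\sup_{y\in\mr}\Big|\lambda\sqrt{2\pi\alpha n}\;\me g\big(\lambda(y-Y_{n,s})\big)-\Phi_{n,s}(y)\int_\mr g(z)\,\dd z\Big|\to0 .
\end{equation}

\noindent{\sc Step 1}. Suppose that $g$ is continuous and integrable, and that $\tilde g(z):=\int e^{\ii zy}g(y)\,\dd y$ vanishes outside $[-K,K]$. Put $\psi_{n,s}(v):=e^{-\ii v\mu_s\sqrt n}\chi_s(v/\sqrt n)^n$. By Fourier inversion,
\begin{equation}\label{eq:fourier}
\lambda\sqrt n\;\me g\big(\lambda(y-Y_{n,s})\big)=\frac1{2\pi}\int_\mr e^{-\ii v(y-n\mu_s)/\sqrt n}\,\tilde g\Big(\frac v{\lambda\sqrt n}\Big)\psi_{n,s}(v)\,\dd v .
\end{equation}
By Lemma \ref{lem:chi}(a), $e^{-\ii u\mu_s}\chi_s(u)=1-u^2\,{\rm Var}\,Y_s/2+O(|u|^3)$ uniformly in small $s$. Therefore $\psi_{n,s}(v)\to e^{-\alpha v^2/2}$ for each $v$. Also, there is $\varepsilon>0$ such that $|\psi_{n,s}(v)|\leq e^{-\alpha v^2/4}$ for $|v|\leq\varepsilon\sqrt n$ and small $s$. The integral over $|v|>\varepsilon\sqrt n$ of the modulus of the integrand in \eqref{eq:fourier} is at most
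$$
C\sqrt n\int_{\varepsilon\leq|u|\leq K\lambda}|\chi_s(u)|^n\,\dd u .
$$
This is $O(\sqrt n\,q^n)$ for some $q<1$, by Lemma \ref{lem:chi}(a) if $\lambda=1$ and by Lemma \ref{lem:chi}(b) if $\lambda=1/s$. Consequently, $\tilde g(v/(\lambda\sqrt n))\psi_{n,s}(v)\to\tilde g(0)e^{-\alpha v^2/2}$ in $L^1(\dd v)$. So the right-hand side of \eqref{eq:fourier} equals $\tilde g(0)(2\pi\alpha)^{-1/2}\Phi_{n,s}(y)+o(1)$ uniformly in $y$, which is \eqref{eq:llt0}.

\noindent{\sc Step 2}. By Lemma \ref{lem:sandwich}, a dRi function lies between two functions as in Step 1 whose integrals are arbitrarily close. Since $0\leq\Phi_{n,s}\leq1$, relation \eqref{eq:llt0} holds for all dRi $g$.

\noindent{\sc Step 3}. Use \eqref{eq:tilt} with $f=\ind_{[0,\infty)}$, and \eqref{eq:llt0} with $\lambda=1$ and $g(z)=e^{-z}\ind_{[0,\infty)}(z)$. This gives \eqref{eq:llt1}. If $f\geq0$ is dRi and $s\leq\delta$, then $f_\delta\leq f_s\leq f$. Apply \eqref{eq:llt0} with $\lambda=1/s$ to the dRi functions $f_\delta$ and $f$, and let $\delta\to0+$. In view of \eqref{eq:tilt}, this gives \eqref{eq:llt2}.
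\end{proof}

Note that \eqref{eq:llt1} uses $\chi_s$ only on bounded sets. This is why it needs no smoothness or nonlattice assumption.

We record an upper bound. There are $C$ and $s_0>0$ such that
\begin{equation}\label{eq:upper}
V_n(x)\leq\frac{Ce^{sx}\hV(s)^n}{\sqrt{n+1}},\qquad n\geq0,\ x\in\mr,\ 0<s\leq s_0 .
\end{equation}
For large $n$ this follows from \eqref{eq:llt1}, and for the remaining $n$ from the trivial inequality $V_n(x)\leq e^{sx}\hV(s)^n$.

\begin{proof}[Proof of Theorem \ref{thm:elem}]
Take $n=j$, $s=\kappa$ and $x=t$ in \eqref{eq:llt1}. By \eqref{eq:kappa}, $\Phi_{j,\kappa}(\kappa t)=1$.
\end{proof}

Taking instead $n=j-i$ and $x=t+y/\kappa$ we obtain, for $i\in\{0,1\}$ and locally uniformly in $y\in\mr$,
\begin{equation}\label{eq:ratio}
V_{j-i}(t+y/\kappa)~\sim~e^y\,\hV(\kappa)^{-i}\,V_j(t),\qquad\inter .
\end{equation}
In particular, a bounded shift of $t$ does not change the asymptotics of $V_j(t)$ or $V_{j-1}(t)$. If $\m<\infty$, then $\hV(s)\sim1/(\m s)$ as $s\to0+$, so that
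\begin{equation}\label{eq:ratio2}
V_{j-1}(t)~\sim~\m\kappa V_j(t)~\sim~\m jV_j(t)/t,\qquad\inter .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Assume \eqref{NL}. Divide \eqref{eq:llt2} by \eqref{eq:llt1}, with $n=j$, $s=\kappa$ and $x=t$, and use \eqref{eq:kappa}. This gives \eqref{eq:key}. Relation \eqref{eq:black} is \eqref{eq:key} for $f=\ind_{[0,h)}$ at time $t+h$, combined with \eqref{eq:ratio}. The last claim of the theorem is \eqref{eq:ratio2}.

If \eqref{NL} fails for some $a$ and $d$, then $\dd V_j$ is concentrated on $ja+d\mz$. For $f=\ind_{[0,d/2)}$ we then have $(f\ast V_j)(t)=0$ whenever $t\in ja+d/2+d\mz$, so \eqref{eq:key} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Since $\me e^{-sS_0^\ast}=(1-\hF(s))/(\m s)$, we have $\hV(s)=e^{L(s)}/(\m s)$. With $x:=j/t$ and $s=xv$,
$$
e^{st}\hV(s)^j=\Big(\frac{et}{\m j}\Big)^j\exp\big(j(v-1-\log v+L(xv))\big).
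$$
So \eqref{eq:Psi} follows from \eqref{eq:elem} and Stirling's formula. The minimum defining $\Psi(x)$ is attained at $v=\kappa(x)/x$. Using $v-1-\log v\geq0$ on one side and the choice $v=1$ on the other, we get
\begin{equation}\label{eq:PsiL}
L(\kappa(x))\leq\Psi(x)\leq L(x),\qquad\text{where }\kappa(x)\sim x\text{ as }x\to0+.
\end{equation}

(a) The assumption on $\xi$ gives $\me(S_0^\ast\wedge y)=O(y^{2-r})$ as $y\to\infty$. For any $X\geq0$ we have $1-\me e^{-sX}\leq s\,\me(X\wedge s^{-1})$. Hence $L(s)=O(s^{r-1})$, and \eqref{eq:PsiL} yields $j\Psi(j/t)=O(j^r/t^{r-1})\to0$.

(b) Here $\mmp\{S_0^\ast>y\}\sim by^{1-r}/(\m(r-1))$. By Corollary 8.1.7 in \cite{BGT}, $1-\me e^{-sS_0^\ast}\sim Bs^{r-1}$ with $B:=b\,\Gamma(2-r)/(\m(r-1))$. Since $\log\hG(s)=O(s)$, also $L(s)\sim Bs^{r-1}$. By \eqref{eq:PsiL}, $j\Psi(j/t)\to Bc^r$.

(c) Now $\me(S_0^\ast)^p<\infty$, so $L$ has $p$ continuous derivatives on $[0,\infty)$. Put $Q(z):=1-zL_p'(z)$. The equation in \eqref{eq:kappa} reads
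$$
\kappa=x(1-\kappa L'(\kappa))=xQ(\kappa)+o(x^{p+1}).
$$
Let $\kappa_p(x)$ be the solution of $z=xQ(z)$ which is analytic near $x=0$ and vanishes there. As $Q$ is Lipschitz near $0$, subtracting the two equations gives $\kappa-\kappa_p=o(x^{p+1})$. By Lagrange's inversion formula, the coefficient of $x^{k+1}$ in $\kappa_p$ is $[z^k]Q(z)^{k+1}/(k+1)$. Thus
$$
\kappa(x)=x-\sum_{k=1}^pkb_kx^{k+1}+o(x^{p+1}).
$$
Differentiate the identity $\Psi(x)=\kappa/x-1-\log(\kappa/x)+L(\kappa)$. The partial derivative in $\kappa$ vanishes, so $\Psi'(x)=(x-\kappa(x))/x^2$. Since $\Psi(0+)=0$ by \eqref{eq:PsiL}, integration gives $\Psi(x)=\sum_{k=1}^pb_kx^k+o(x^p)$. It remains to note that $j(j/t)^p=O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:as}}

From now on $\m<\infty$. Thus $\alpha=1$ and $C^{-1}\leq s\hV(s)\leq C$ for $s\in(0,2]$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the birth times in the first $k$ generations. For ${\rm Re}\,w>0$ and $s>0$ put
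$$
Z_k(w):=\sum_{r\geq1}e^{-wT_r^{(k)}},\qquad W_k(s):=Z_k(s)/\hV(s)^k .
$$
By Lemma \ref{lem:N}(a), $\|Z_1(s)\|_p\leq\sum_{l\geq0}e^{-sl}\|N(l+1)-N(l)\|_p\leq C_p/s$ for $s\in(0,2]$ and $p\geq1$. Minkowski's inequality, applied conditionally on $\mathcal F_k$, gives $\|Z_{k+1}(s)\|_p\leq\|Z_k(s)\|_p\|Z_1(s)\|_p$. Hence
\begin{equation}\label{eq:Zk}
\|Z_k(s)\|_p\leq(C_p/s)^k,\qquad k\in\mn,\ s\in(0,2].
\end{equation}

We shall condition on $\mathcal F_k$ with $k\approx\log j$. Lemma \ref{lem:W} controls the generations up to $k$, and Lemma \ref{lem:mart} controls the later ones.

\begin{lemma}\label{lem:W}
With probability one, $\sup_{k\geq1}|W_k(s)-1|\to0$ as $s\to0+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}(b), $sZ_1(s)=s^2\int_0^\infty e^{-sy}N(y)\,\dd y\to1/\m$ a.s. That is, $W_1(s)\to1$ a.s.

The function $D_k(w):=Z_{k+1}(w)-\hV(w)Z_k(w)$ is a.s.\ analytic in the half-plane ${\rm Re}\,w>0$. Given $\mathcal F_k$, it is a sum of independent copies of the centered variable $Z_1(w)-\hV(w)$ with the weights $e^{-wT_r^{(k)}}$. So
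$$
\me|D_k(w)|^2\leq\hV(2\,{\rm Re}\,w)^k\,\|Z_1({\rm Re}\,w)\|_2^2 .
$$
Let $a\in(0,1]$. The circle with center $3a/2$ and radius $a$ lies in $\{{\rm Re}\,w\geq a/2\}$ and is at distance $a/2$ from $[a,2a]$. Cauchy's formula on this circle yields
$$
\me\sup_{s\in[a,\,2a]}|D_k(s)|\leq2\,\hV(a)^{k/2}\|Z_1(a/2)\|_2 .
$$
Now $W_{k+1}-W_k=D_k/\hV^{k+1}$, and $\hV\geq\hV(2a)$ on $[a,2a]$. With \eqref{eq:Zk} this gives
$$
\me\sup_{s\in[a,\,2a]}|W_{k+1}(s)-W_k(s)|\leq(Ca)^{k/2},\qquad k\in\mn .
$$
The right-hand side is summable over $k\geq1$ and $a=2^{-l}$, $l\geq l_0$, if $l_0$ is large. Therefore $\sum_{k\geq1}|W_{k+1}(s)-W_k(s)|\to0$ a.s.\ as $s\to0+$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $p\geq2$. There are constants $A_0$ and $C_0$, depending only on $p$ and the law of $(\xi,\eta)$, with the following property. Let $f\geq0$ be a bounded Borel function on $[0,\infty)$, and let $a,b\geq0$ satisfy
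$$
\|(f\ast N)(x)-(f\ast V)(x)\|_p\leq a+bx,\qquad x\geq0 .
$$
Then, for $(j,t)\in\mathcal I_{A_0}$ and $1\leq k\leq j$, the variable $M_k:=\sum_{r\geq1}(f\ast V_{j-k})(t-T_r^{(k)})$ satisfies
$$
\|(f\ast N_j)(t)-M_k\|_p\leq(a\kappa+b)(C_0\kappa)^{k/2}\,V_j(t).
$$
\end{lemma}

\begin{proof}
We have $M_j=(f\ast N_j)(t)$. Put $\Delta_n:=(f\ast N-f\ast V)\ast V_{n-1}$. For $1\leq l<j$, the branching property gives
$$
M_{l+1}-M_l=\sum_{r\geq1}\Delta_{j-l}^{(r)}\big(t-T_r^{(l)}\big),
$$
where the $\Delta^{(r)}_{j-l}$ are independent copies of the centered process $\Delta_{j-l}$, independent of $\mathcal F_l$. Only finitely many terms are nonzero. By Minkowski's inequality and \eqref{eq:upper}, for $x\geq0$,
$$
\|\Delta_n(x)\|_p\leq aV_{n-1}(x)+b\int_0^xV_{n-1}(y)\,\dd y\leq C\Big(a+\frac b\kappa\Big)\frac{e^{\kappa x}\hV(\kappa)^{n-1}}{\sqrt n}.
$$
For independent centered $\zeta_r$, the Marcinkiewicz--Zygmund and Minkowski inequalities give $\|\sum_r\zeta_r\|_p\leq C(\sum_r\|\zeta_r\|_p^2)^{1/2}$. Applying this conditionally on $\mathcal F_l$ we obtain
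$$
\|M_{l+1}-M_l\|_p\leq C\Big(a+\frac b\kappa\Big)\frac{e^{\kappa t}\hV(\kappa)^{j-l-1}}{\sqrt{j-l}}\,\|Z_l(2\kappa)\|_{p/2}^{1/2}.
$$
By Theorem \ref{thm:elem}, $e^{\kappa t}\hV(\kappa)^j\leq C\sqrt j\,V_j(t)$. Also, $j/(j-l)\leq l+1$ and $1/\hV(\kappa)\leq C\kappa$. Together with \eqref{eq:Zk} this yields
$$
\|M_{l+1}-M_l\|_p\leq C\Big(a+\frac b\kappa\Big)\sqrt{l+1}\,(C\kappa)^{l+1}\Big(\frac C\kappa\Big)^{l/2}V_j(t)\leq(a\kappa+b)(C\kappa)^{l/2}V_j(t).
$$
Take $A_0$ so large that $C\kappa\leq1/4$ on $\mathcal I_{A_0}$, and sum over $l\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Fix $\delta>0$. Let either $f=\ind_{[0,\infty)}$, or $f=\ind_{[0,\delta)}$; in the second case assume \eqref{NL}. In Steps 1 and 2 we show that
\begin{equation}\label{eq:grid}
\frac{(f\ast N_j)(t)}{(f\ast V_j)(t)}\to1\quad\text{a.s.\ as }\inter\text{ with }t\in\delta\mn .
\end{equation}
Put $k:=\lceil\log j\rceil$ and let $M_k$ be as in Lemma \ref{lem:mart}.

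\noindent{\sc Step 1}. By Lemma \ref{lem:N}(a), Lemma \ref{lem:mart} applies with $p=6$. We can take $a=b=C$ in the first case, and $a=C$, $b=0$ in the second. In both cases $(a\kappa+b)V_j(t)\leq C(f\ast V_j)(t)$ on $\mathcal I_A$ for large $A$; the second case uses Theorem \ref{thm:key}. Increase $A$ so that $C_0\kappa\leq e^{-1}$ on $\mathcal I_A$. Then
$$
(C_0\kappa)^k\leq C_0\kappa\,e^{1-k}\leq eC_0\kappa/j\leq C/t .
$$
By Markov's inequality, for $\varepsilon>0$ and $(j,t)\in\mathcal I_A$,
$$
\mmp\big\{|(f\ast N_j)(t)-M_k|>\varepsilon(f\ast V_j)(t)\big\}\leq C\varepsilon^{-6}t^{-3}.
$$
This is summable over $t\in\delta\mn$ and $j\leq t$. By the Borel--Cantelli lemma, it suffices to prove \eqref{eq:grid} with $M_k$ in the numerator.

\noindent{\sc Step 2}. Apply Proposition \ref{prop:llt} with $s=\kappa$, once with $(n,x)=(j-k,t-y)$ and once with $(n,x)=(j,t)$. Since $\kappa t=j\mu_\kappa$ and $k=o(j)$,
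$$
\frac{(f\ast V_{j-k})(t-y)}{(f\ast V_j)(t)}=\frac{e^{-\kappa y}}{\hV(\kappa)^k}\bigg(\exp\Big(-\frac{(k\mu_\kappa-\kappa y)^2}{2(j-k)}\Big)+o(1)\bigg),
$$
where the $o(1)$ is deterministic and uniform in $y\geq0$. The exponential in the large brackets tends to $1$ uniformly in $y$ with $\kappa y\leq j^{1/4}$. For the other $y$ it lies in $[0,1]$, and $e^{-\kappa y}\leq e^{-j^{1/4}/2}e^{-\kappa y/2}$. Sum over $y=T_r^{(k)}$, $r\geq1$, and use $\hV(\kappa/2)\leq3\hV(\kappa)$, which is valid for small $\kappa$. We obtain
$$
\Big|\frac{M_k}{(f\ast V_j)(t)}-W_k(\kappa)\Big|\leq o(1)\,W_k(\kappa)+3^ke^{-j^{1/4}/2}\,W_k(\kappa/2).
$$
Since $3^ke^{-j^{1/4}/2}\to0$, Lemma \ref{lem:W} completes the proof of \eqref{eq:grid}.

\noindent{\sc Step 3}. Part (a) follows from \eqref{eq:grid} with $f=\ind_{[0,\infty)}$ and $\delta=1$, the inequalities $N_j(\lfloor t\rfloor)\leq N_j(t)\leq N_j(\lceil t\rceil)$, and \eqref{eq:ratio}.

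For part (b), fix an outcome for which (a) holds and \eqref{eq:grid} holds with $f=\ind_{[0,\delta)}$ for all rational $\delta>0$. The rest of the argument is deterministic. By Theorem \ref{thm:key} and \eqref{eq:ratio}, each cell $((l-1)\delta,l\delta]$ within a bounded distance of $t$ has $\dd N_j$-mass $(\delta/\m+o(1))V_{j-1}(t)$. An interval of length $h$ contains at least $h/\delta-2$ cells and is covered by at most $h/\delta+2$ cells. Letting $\delta\to0$ we get \eqref{eq:askey} for indicators of bounded intervals. By linearity it holds for step functions, and by approximation from above and below for all Riemann integrable $f$ with bounded support.

To remove the restriction on the support, choose $A\geq1$ such that, for $(j,x)\in\mathcal I_A$,
$$
N_j(x)-N_j(x-1)\leq\frac2\m V_{j-1}(x)\qquad\text{and}\qquad N_j(x)\leq\frac{2x}{\m j}V_{j-1}(x).
$$
This is possible by the case just proved, part (a) and \eqref{eq:ratio2}. Let $(j,t)\in\mathcal I_A$. For $Aj\leq x\leq t$ use the first inequality. For $x<Aj$ use $N_j(x)\leq N_j(Aj)$ and the second inequality at the point $Aj$. Since $V_{j-1}$ is nondecreasing,
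$$
\sup_{x\leq t}\big(N_j(x)-N_j(x-1)\big)\leq\frac{2A}\m V_{j-1}(t).
$$
So, for $l_0\in\mn$, the contribution of $f\ind_{[l_0,\infty)}$ to the left-hand side of \eqref{eq:askey} is at most $2A\m^{-1}\sum_{l\geq l_0}\sup_{[l,l+1)}f$. If $f$ is dRi, this tends to $0$ as $l_0\to\infty$, and \eqref{eq:askey} follows. The last claim of the theorem is the case $f=\ind_{[0,h)}$ at time $t+h$, combined with \eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

We split $N_j-V_j$ as in \cite{IMS,IMR}, and estimate the pieces with Proposition \ref{prop:llt} and Lemma \ref{lem:mart}. Two known consequences of \eqref{eq:doa} are needed. First, as $\tau\to\infty$, the processes
$$
\Big(\frac{\nu(\tau y)-\tau y/\m}{\m^{-1-1/\beta}c(\tau)}\Big)_{y\geq0}
$$
converge weakly to $\mathcal S$ in the Skorokhod $M_1$-topology; see Section 7.3 in \cite{Whitt}. Second, $\|\nu(\tau)-\tau/\m\|_q=O(c(\tau))$ for $q\in[1,\beta)$; see Theorems 1.1 and 1.4 in \cite{IMM}.

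The second fact gives uniform integrability. As $\me\mathcal S(1)=0$, it follows that $U(\tau)-\tau/\m=o(c(\tau))$. Put
$$
X_\tau(y):=\frac{\nu(\tau y)-U(\tau y)}{\m^{-1-1/\beta}c(\tau)},\qquad y\geq0 .
$$
By the regular variation of $c$, the processes $X_\tau$ also converge weakly to $\mathcal S$ in the $M_1$-topology, and
\begin{equation}\label{eq:X}
\me|X_\tau(y)|\leq C(1+y)\qquad\text{for all $y\geq0$ and large $\tau$}.
\end{equation}
Note also that $\tau^{1/2}=O(c(\tau))$. This is clear for $\beta<2$, while for $\beta=2$ the ratio $c(\tau)^2/\tau$ has a limit in $(0,\infty]$.

Put $\tau:=t/j$. Fix $u>0$ and set $n:=\lfloor ju\rfloor$ and $\kappa:=\kappa(n/t)\sim u/\tau$. Relations \eqref{eq:ratio}, \eqref{eq:upper} and \eqref{eq:elem} give, for large $t$,
\begin{equation}\label{eq:shape}
\frac{V_{n-1}(t-y\tau)}{V_{n-1}(t)}\to e^{-uy}\ \text{ locally uniformly},\qquad\frac{V_{n-1}(t-y\tau)}{V_{n-1}(t)}\leq Ce^{-uy/2},\quad y\geq0 .
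\end{equation}
Let $R(x):=\sum_{i\geq1}\big(\ind_{\{T_i\leq x\}}-G(x-S_{i-1})\big)$, so that $N-V=R+(\nu-U)\ast G$. Then $N_n(t)-V_n(t)=I_1+I_2+I_3$, where
$$
I_1:=N_n(t)-(N\ast V_{n-1})(t),\qquad I_2:=(R\ast V_{n-1})(t),\qquad I_3:=\big((\nu-U)\ast G\ast V_{n-1}\big)(t).
$$

\noindent{\sc The term $I_1$}. Let $\varepsilon>0$. By Lemma \ref{lem:N}(b) there is $a_\varepsilon$ such that $\|N(x)-V(x)\|_2\leq a_\varepsilon+\varepsilon x$ for $x\geq0$. Lemma \ref{lem:mart} with $f=\ind_{[0,\infty)}$, $p=2$ and $k=1$, together with \eqref{eq:ratio2}, gives
$$
\|I_1\|_2\leq C(a_\varepsilon\kappa+\varepsilon)\kappa^{-1/2}V_{n-1}(t),
$$
where $C$ does not depend on $\varepsilon$. Hence $\|I_1\|_2=o(\tau^{1/2}V_{n-1}(t))$.

\noindent{\sc The term $I_2$}. The summands of $R(x)$ are martingale differences for the filtration generated by $(\xi_i,\eta_i)_{i\in\mn}$. Therefore
$$
\me R(x)^2=\big((G(1-G))\ast U\big)(x)\leq U(x)-V(x)=o(x),\qquad x\to\infty .
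$$
So there is $a'_\varepsilon$ with $\|R(x)\|_2\leq a'_\varepsilon+\varepsilon x^{1/2}\leq a'_\varepsilon+\varepsilon\tau^{1/2}+\varepsilon\tau^{-1/2}x$ for $x\geq0$. By Minkowski's inequality and \eqref{eq:shape},
$$
\|I_2\|_2\leq(a'_\varepsilon+\varepsilon\tau^{1/2})V_{n-1}(t)+\varepsilon\tau^{-1/2}\int_0^tV_{n-1}(y)\,\dd y\leq(a'_\varepsilon+C\varepsilon\tau^{1/2})V_{n-1}(t).
$$
Hence $\|I_2\|_2=o(\tau^{1/2}V_{n-1}(t))$. Thus $I_1$ and $I_2$ are negligible compared with $c(\tau)V_{n-1}(t)$.

\noindent{\sc The term $I_3$}. We have
$$
\frac{I_3}{\m^{-1-1/\beta}c(\tau)V_{n-1}(t)}=\int_{[0,\,\infty)}X_\tau(y)\,\pi_{t,u}(\dd y),
$$
where $\pi_{t,u}$ is the deterministic measure given by
$$
\pi_{t,u}([y,\infty))=\frac{\me V_{n-1}(t-y\tau-\eta)}{V_{n-1}(t)},\qquad y\geq0 .
$$
By \eqref{eq:shape} and dominated convergence, this quantity tends to $e^{-uy}$ and does not exceed $Ce^{-uy/2}$. In particular, $\pi_{t,u}$ converges weakly to $ue^{-uy}\dd y$.

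Along any sequence $t\to\infty$, Skorokhod's representation theorem lets us assume that $X_\tau\to\mathcal S$ a.s.\ in the $M_1$-topology. Then the $X_\tau$ are locally uniformly bounded, and $X_\tau(y_\tau)\to\mathcal S(y)$ whenever $y_\tau\to y$ and $\mathcal S$ is continuous at $y$. The latter holds for Lebesgue-almost all $y$. Hence, for each $B>0$ and jointly for finitely many $u$,
$$
\int_{[0,\,B]}X_\tau(y)\,\pi_{t,u}(\dd y)\to u\int_0^Be^{-uy}\mathcal S(y)\,\dd y .
$$
By \eqref{eq:X}, $\me\int_{(B,\infty)}|X_\tau(y)|\,\pi_{t,u}(\dd y)\leq C(1+B)e^{-uB/2}$ for large $t$. Also, $\int_0^\infty e^{-uy}\me|\mathcal S(y)|\,\dd y<\infty$. Letting $B\to\infty$ finishes the proof. \qed

\section{Appendix}

The three lemmas below are of a standard kind. We prove them in the exact form used above. The first is an Abelian theorem which is uniform up to the imaginary axis.

\begin{lemma}\label{lem:abel}
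Assume \eqref{R}. Uniformly in $\theta\in(-\pi/2,\pi/2)$,
$$
\frac{1-\hF(re^{\ii\theta})}{r\,\me(\xi\wedge r^{-1})}\to\Gamma(2-\alpha)e^{\ii\alpha\theta},\qquad r\to0+.
$$
\end{lemma}

\begin{proof}
Put $\zeta:=e^{\ii\theta}$ and $h_r(y):=\mmp\{\xi>y/r\}/(r\,\me(\xi\wedge r^{-1}))$. The ratio in question equals $\zeta\int_0^\infty e^{-\zeta y}h_r(y)\,\dd y$. By \eqref{R}, $\int_0^yh_r(z)\,\dd z\to y^{1-\alpha}$ for $y>0$. Let $\sigma$ be the measure on $[0,\infty)$ with $\sigma([0,y])=y^{1-\alpha}$ for $y>0$. When $\alpha=1$ it is the unit mass at $0$. In all cases $\zeta\int e^{-\zeta y}\sigma(\dd y)=\Gamma(2-\alpha)\zeta^\alpha$.

The functions $y\mapsto e^{-\zeta y}$ are uniformly bounded and equicontinuous on $[0,\infty)$. So, for each $B>0$,
$$
\int_0^Be^{-\zeta y}h_r(y)\,\dd y\to\int_{[0,\,B]}e^{-\zeta y}\sigma(\dd y)\qquad\text{uniformly in }\theta .
$$
The function $h_r$ decreases to $0$, and $|\int_B^ze^{-\zeta y}\dd y|\leq2$ for $z\geq B$. Integration by parts gives
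$$
\Big|\int_B^\infty e^{-\zeta y}h_r(y)\,\dd y\Big|\leq2h_r(B)\leq\frac2B\int_0^Bh_r(y)\,\dd y\to2B^{-\alpha}.
$$
In the same way $|\int_{(B,\infty)}e^{-\zeta y}\sigma(\dd y)|\leq2B^{-\alpha}$. Let $B\to\infty$.
\end{proof}

Let $\mathcal B$ be the linear space of continuous integrable functions $\mr\to\mr$ whose Fourier transforms have compact support.

\begin{lemma}\label{lem:sandwich}
If $g$ is dRi on $\mr$ and $\varepsilon>0$, then there are $g^-,g^+\in\mathcal B$ with $g^-\leq g\leq g^+$ and $\int_\mr(g^+-g^-)\,\dd y<\varepsilon$.
\end{lemma}

\begin{proof}
The Fej\'er density $\omega(y):=(1-\cos y)/(\pi y^2)$ belongs to $\mathcal B$, and $\omega_0:=\min_{[0,1]}\omega>0$. For a function $h$ with $\|h\|_\ast:=\sum_{l\in\mz}\sup_{[l,l+1)}|h|<\infty$ put
$$
h^\#(y):=\omega_0^{-1}\sum_{l\in\mz}\omega(y-l)\sup_{[l,\,l+1)}|h| .
$$
Then $h^\#\in\mathcal B$, $h^\#\geq|h|$ and $\int h^\#\,\dd y=\|h\|_\ast/\omega_0$.

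Let $\delta>0$. Choose $B$ such that $g_1:=g\ind_{\mr\setminus[-B,B]}$ satisfies $\|g_1\|_\ast<\delta$. By Riemann integrability there is a continuous compactly supported $h\geq g-g_1$ with $\int(h-g+g_1)\,\dd y<\delta$. The function $h_b(y):=\int h(y-z)\,b\,\omega(bz)\,\dd z$ belongs to $\mathcal B$ and tends to $h$ uniformly as $b\to\infty$. Outside a fixed bounded interval, $|h_b(y)|\leq C/(by^2)$. Hence $\|h-h_b\|_\ast<\delta$ for large $b$. The function
$$
g^+:=h_b+(h-h_b)^\#+g_1^\#
$$
belongs to $\mathcal B$ and dominates $g$, and $\int(g^+-g)\,\dd y\leq2\delta+2\delta/\omega_0$. To construct $g^-$, apply the same argument to $-g$.
\end{proof}

The last lemma concerns the first generation. The a.s.\ convergence in part (b) is known; see \cite{IRS}.

\begin{lemma}\label{lem:N}
{\rm(a)} For all $h>0$ and $p\geq1$, $\sup_{x\in\mr}\|N(x+h)-N(x)\|_p<\infty$. Consequently, $\|N(x)\|_p\leq C_p(1+x)$ for $x\geq0$.

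\noindent{\rm(b)} If $\m<\infty$, then $N(x)/x\to1/\m$ as $x\to\infty$, a.s.\ and in $L^2$.
\end{lemma}

\begin{proof}
(a) Since $U$ is subadditive and $V=U\ast G$, we have $V(y+h)-V(y)\leq U(h)$ for all $y\in\mr$. Let $J:=(x,x+h]$, and let $\mathcal G_i$ be generated by $(\xi_l,\eta_l)_{l\leq i}$. Then $T_1,\ldots,T_i$ are $\mathcal G_i$-measurable, and
$$
\me\Big(\sum_{l>i}\ind_{\{T_l\in J\}}\,\Big|\,\mathcal G_i\Big)=V(x+h-S_i)-V(x-S_i)\leq U(h).
$$
By induction on $p\in\mn$,
$$
\me\binom{N(x+h)-N(x)}p=\sum_{i_1<\cdots<i_p}\mmp\{T_{i_1}\in J,\ldots,T_{i_p}\in J\}\leq U(h)^p .
$$
This bounds all moments uniformly in $x$.

(b) For $x>b>0$,
$$
\sum_{i=1}^{\nu(x-b)}\ind_{\{\eta_i\leq b\}}\leq N(x)\leq\nu(x).
$$
By the strong laws for $\nu$ and for the indicators, a.s.\ all limit points of $N(x)/x$ lie in $[G(b)/\m,1/\m]$. Letting $b\to\infty$ along the integers gives the a.s.\ convergence. Convergence in $L^2$ follows from part (a) with $p=4$.
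\end{proof}

\end{document}
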